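# The periods of the Chern–Simons action in noncommutative geometry

Claude

*Autonomous unpublished manuscript*

## Introduction

On a compact three-manifold the Chern–Simons action is not gauge invariant, and yet it defines a quantum theory. A gauge transformation shifts it by a fixed multiple of a winding number, so its exponential is invariant at integer level. In dimension four the same integrality gives the instanton number. When the coordinates no longer commute, there is no map whose degree could be counted, and one must ask whether this quantization survives.

In his thesis [1, §1.3.5] and in [2], Krajewski defined the Chern–Simons action of a three-dimensional spectral triple satisfying a closedness condition, and proved that
$$S[uAu^{-1}+u\,du^{-1}]=S[A]+\Gamma[u].$$
He showed that $\Gamma[u]$ depends only on the class of $u$ in $K_1$, so that it takes countably many values. He proved that it is quantized for the standard Dirac operator of the noncommutative torus. He left open whether it is proportional to an integer in general, and likewise for the topological lower bound of the Yang–Mills action in dimension four [1, §1.3.4, §1.4.3].

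Later work changed the action. Connes and Chamseddine [3] attached one to any cyclic 3-cocycle. Pfante [4] restored integrality by adding a linear term taken from the local index formula [5], which requires a discrete dimension spectrum; this action is studied on examples in [6, 7]. Pfante also observed that the uncorrected action is not invariant on $SU_q(2)$. That algebra has no faithful trace, so the example lies outside Connes' axioms [8]. To our knowledge, the original question has remained open for closed triples satisfying these axioms.

We answer it, and we determine which values can occur.

- **Quantization fails, even on a simple noncommutative torus.** In dimensions three and four we construct an irreducible closed triple, satisfying all seven axioms, whose winding numbers or instanton numbers fill the dense group $2\mathbb Z+2\sqrt2\,\mathbb Z$. No nonzero level is gauge invariant (Theorem 3.1).
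- **Krajewski's countability statement is optimal.** Every countable subgroup of $\mathbb R$ occurs for a closed regular triple. Under all the axioms, with Poincaré duality over $\mathbb Z$, a subgroup containing $\mathbb Z$ occurs if and only if it is finitely generated (Theorem 4.1).
- **A linear term always restores integrality.** This requires neither closedness nor a dimension spectrum (Theorem 1.1).

Section 1 fixes the framework and proves the last statement. Section 2 prepares the modules over the torus from which the examples of Sections 3 and 4 are assembled.

## 1. The Chern–Simons action

### 1.1 Generalities

Throughout, $n=3$ or $4$, and the chirality $\gamma$ equals $1$ when $n=3$. Algebras are unital, separable in norm and stable under holomorphic functional calculus.

A spectral triple $(\mathcal A,\mathcal H,D)$ has *dimension* $n$ if the eigenvalues of $|D|^{-1}$ are $O(j^{-1/n})$. It is *regular* if $\mathcal A$ and $[D,\mathcal A]$ lie in the domain of all powers of $[|D|,\cdot]$. We put
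$$\oint T=2^{-[n/2]}(4\pi)^{n/2}\,\Gamma(\tfrac n2+1)\,\mathrm{Tr}_\omega(T|D|^{-n}).$$
For a regular triple this is a trace on the algebra generated by $\mathcal A$ and $[D,\mathcal A]$ [9].

**Definition 1.1** ([8], [1, §1.1]). A *geometry* is a regular triple of dimension $n$ which satisfies the five remaining axioms.

- *Reality.* There is an antiunitary $J$ with $J^2=-1$, commuting with $D$ and $\gamma$, such that the operators $b^\circ=Jb^*J^{-1}$, $b\in\mathcal A$, commute with $\mathcal A$.
- *First order.* The operators $b^\circ$ commute with $[D,\mathcal A]$.
- *Finiteness.* The smooth vectors of $D$ form a finite projective hermitian $\mathcal A$-module, and the scalar product is obtained by applying $\oint$ to the hermitian structure.
- *Orientability.* There is a Hochschild $n$-cycle $c$ with coefficients in $\mathcal A\otimes\mathcal A^{op}$ such that $\pi_D(c)=\gamma$. Here $\pi_D((a_0\otimes b)\otimes a_1\otimes\dots\otimes a_n)=a_0b^\circ[D,a_1]\cdots[D,a_n]$.
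- *Poincaré duality.* The intersection form $Q$ on $K_*(\mathcal A)$, given by the index of $D$ over $\mathcal A\otimes\mathcal A^{op}$, is nondegenerate modulo torsion.

The geometry is *unimodular* if $Q$ identifies $K_*(\mathcal A)/\text{torsion}$ with its $\mathbb Z$-dual. It is *irreducible* if no nontrivial projection commutes with $\mathcal A$, $D$ and $J$.

### 1.2 The group of periods

On the space $\Omega^n$ of universal $n$-forms, put
$$\phi(a_0\,da_1\cdots da_n)=\oint\gamma\,a_0[D,a_1]\cdots[D,a_n].$$
The triple is *closed* if $\phi\circ d=0$. In that case $\phi$ is a cyclic cocycle [1, §1.3.1]. A matrix trace is understood whenever a functional is applied to a matrix of forms.

**Definition 1.2.** For a closed regular triple, set
$$\nu(u)=\frac1{24\pi^2}\phi\big((u\,du^{-1})^3\big)\quad(n=3),\qquad \nu(e)=\frac1{8\pi^2}\phi\big(e\,(de)^4\big)\quad(n=4),$$
where $u$ is a unitary matrix and $e$ a projection over $\mathcal A$. The image $\Lambda$ of the homomorphism $\nu:K_n(\mathcal A)\to\mathbb R$ is the *group of periods*.

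The values are real because the operators being integrated are self-adjoint.

Krajewski's action is $S[A]=\phi(A\,dA+\frac23A^3)$, and his theorem reads $\Gamma[u]=-8\pi^2\nu(u)$. Hence $\exp(\frac{ik}{4\pi}S)$ is gauge invariant for all matrix sizes exactly when $k\Lambda\subset\mathbb Z$. In dimension four, the Yang–Mills action on the module defined by $e$ is bounded below by $8\pi^2|\nu(e)|$. The question is whether $\Lambda$ must be discrete.

### 1.3 Gauge invariance without the closedness condition

Let $P$ be the spectral projection of $D$ on $[0,\infty)$, and let $A^u=uAu^{-1}+u\,du^{-1}$. As in [4], the gauge field $A$ is here a matrix of universal 1-forms.

**Theorem 1.1.** *For every regular triple of dimension three there is a linear form $\psi$ on $\Omega^1$ such that $\widetilde S[A]=S[A]+\psi(A)$ satisfies*
$$\widetilde S[A^u]=\widetilde S[A]-8\pi^2\,\mathrm{Ind}(PuP).$$
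*If the triple is closed, $\psi$ is a cyclic 1-cocycle and $\nu(u)=\mathrm{Ind}(PuP)+\frac1{8\pi^2}\psi(u\,du^{-1})$.*

*Proof.* We follow the computations of [1, 4], with Connes' character theorem in place of the local index formula. Put $F=2P-1$ and
$$C(a_0\,da_1\,da_2\,da_3)=\tfrac{3\pi^2}2\,\mathrm{Tr}\big(F[F,a_0][F,a_1][F,a_2][F,a_3]\big).$$
The character theorem states that $\phi$ and $C$ agree on Hochschild cycles ([10, IV.2.γ], [11, Theorem 16]). So $\phi-C=\beta\circ b$ for some linear form $\beta$ on $\Omega^2$. Define $\psi=-\frac13\beta\circ B$, where $b$ and $B$ are the Hochschild and Connes boundaries.

For $\alpha\in\Omega^1$ we have $b(\alpha\,da)=[a,\alpha]$. Since $bB=-Bb$, $C\circ B=0$ and $\phi$ is a trace,
$$\psi([a,\alpha])=\tfrac13\phi\big(B(\alpha\,da)\big)=\phi(da\,d\alpha).\tag{1}$$

Let $v=u\,du^{-1}$. Expanding $S$ with the trace property, and applying (1) to $[u,Au^{-1}]$, we find
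$$S[A^u]-S[A]=-\tfrac13\phi(v^3)-\phi\big(du\,d(Au^{-1})\big),$$
$$\psi(A^u)-\psi(A)=\psi(v)+\phi\big(du\,d(Au^{-1})\big).$$
The sum of these variations is $-\frac13C(v^3)-\frac13\beta(b\,v^3+Bv)$.

Now $v^3=-u\,du^{-1}du\,du^{-1}$. Under the matrix trace this gives $b\,v^3=du^{-1}du-du\,du^{-1}=-Bv$. Moreover
$$\mathrm{Ind}(PuP)=-\tfrac1{16}\mathrm{Tr}\big(F([F,u][F,u^{-1}])^2\big)=\frac{C(v^3)}{24\pi^2}$$
by [1, §1.4.1]. This proves the transformation law.

In the closed case (1) gives $\psi\circ b=0$, and $\psi\circ d=0$ because $Bd=0$. The formula for $\nu(u)$ is the case $A=0$. $\square$

The form $\psi$ is obtained by linear algebra; we claim neither continuity nor a local expression for it. The theorem shows that a failure of integrality can only come from a cyclic 1-cocycle. We shall see that the axioms do not remove this contribution.

## 2. Modules over the noncommutative torus

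### 2.1 The algebra and the Chern character

Let $\mathcal A_\theta$ be the smooth torus generated by unitaries $U_1,\dots,U_n$ with $U_\mu U_\nu=e^{2\pi i\theta_{\mu\nu}}U_\nu U_\mu$. It carries the trace $\tau$ and the derivations $\partial_\mu U_\nu=2\pi i\,\delta_{\mu\nu}U_\nu$. We use the exterior algebra on symbols $dx^\mu$. We put $\sigma=dx^1dx^2$, and we write $\langle\alpha\rangle$ for *minus* the coefficient of $dx^1\cdots dx^n$ in $\alpha$.

Let $X$ be a finite projective hermitian right module with a hermitian connection $\nabla=\nabla_\mu dx^\mu$, of curvature $R=\nabla^2$. The trace $\mathrm{Tr}_X$ induced by $\tau$ on $\mathrm{End}\,X$ vanishes on the commutators $[\nabla_\mu,T]$. The number $\mathrm{Tr}_X1$ is the dimension of $X$.

For a projection $e$ and a unitary $u$ over $\mathrm{End}\,X$, put $\alpha=u^{-1}[\nabla,u]$ and
$$\mathrm{ch}_\nabla(e)=\mathrm{Tr}_X\Big(e\exp\frac{[\nabla,e]^2}{2\pi i}\Big),\qquad \mathrm{ch}_\nabla(u)=\frac{\mathrm{Tr}_X\alpha}{2\pi i}+\frac{\mathrm{Tr}_X\alpha^3}{24\pi^2}.$$
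For $X=\mathcal A_\theta$ and $\nabla=\partial$ this is Connes' Chern character $\mathrm{ch}$ [12]. We set $\nu_0=\langle\mathrm{ch}\rangle$.

We shall use two classical results.

- The map $\mathrm{ch}$ is injective on $K_*(\mathcal A_\theta)$, and $\nu_0$ maps $K_n(\mathcal A_\theta)$ onto $\mathbb Z$ (Elliott [13]).
- If some $\theta_{\mu\nu}$ is irrational, two finite projective modules with the same class in $K_0$ are isomorphic (Rieffel [14]).

A left action of an algebra $\mathcal B$ on $X$ induces a map $X_*:K_*(\mathcal B)\to K_*(\mathcal A_\theta)$.

**Lemma 2.1.** *If $R$ is a scalar 2-form, then $\mathrm{ch}(X_*z)=e^{R/2\pi i}\,\mathrm{ch}_\nabla(z)$.*

*Proof.* The Chern character of a module is the trace of $\exp(\text{curvature}/2\pi i)$ for any connection [12]. For a projection $e$, the connection $e\nabla$ has curvature $Re+e[\nabla,e]^2$. This settles the even case.

In the odd case, consider the transgression
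$$\mathrm{cs}(\nabla,\nabla+\alpha)=\mathrm{Tr}_X\big(2R\alpha+\alpha[\nabla,\alpha]+\tfrac23\alpha^3\big).$$
It is the integral of the closed 1-form $2\,\mathrm{Tr}_X(R\,\delta\nabla)$ on the space of connections, and it is invariant under conjugation of both connections. Therefore $\mathrm{cs}(\nabla,u^{-1}\nabla u)$ is independent of $\nabla$. So is $\mathrm{Tr}_X(u^{-1}[\nabla,u])$, by the trace property.

If $R$ is scalar, then $[\nabla,\alpha]=-\alpha^2$ for $\alpha=u^{-1}[\nabla,u]$, and
$$\frac{\mathrm{Tr}_X\alpha}{2\pi i}+\frac{\mathrm{cs}(\nabla,u^{-1}\nabla u)}{2(2\pi i)^2}=e^{R/2\pi i}\,\mathrm{ch}_\nabla(u).$$
Add to $X$ a complementary module on which $u$ acts as $1$, and compute the left side with the flat connection of the resulting free module. One obtains $\mathrm{ch}(X_*[u])$. $\square$

### 2.2 Heisenberg modules

We need an explicit form of the modules of Connes and Rieffel [12, 14]. For $g=(x,y,p,\eta)$ in $\mathbb R^2\times\mathbb Z^{n-2}\times\mathbb R^{n-2}$, define on the Schwartz space $\mathcal S(\mathbb R\times\mathbb Z^{n-2})$
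$$(w(g)f)(r,q)=e^{2\pi i(yr+\eta\cdot q)}f(r-x,q-p).$$
Then
$$w(g)w(g')=e^{-2\pi i\{g,g'\}}w(g')w(g),\qquad \{g,g'\}=xy'-yx'+p\cdot\eta'-\eta\cdot p'.$$

Fix a positive number $\vartheta\in\theta_{12}+\mathbb Z$. Let $(\epsilon_j)_{j\ge3}$ be the basis of $\mathbb Z^{n-2}$, and let $\theta_{\mu\bullet}=(\theta_{\mu j})_{j\ge3}$. Put
$$g_1=(\vartheta,0,0,-\theta_{1\bullet}),\quad g_2=(0,1,0,-\theta_{2\bullet}),\quad g_j=(0,0,\epsilon_j,-\tfrac12\theta_{j\bullet}),$$
$$h_1=(1,0,0,0),\quad h_2=(0,\tfrac1\vartheta,0,0),\quad h_j=(\theta_{2j},-\tfrac{\theta_{1j}}\vartheta,\epsilon_j,\tfrac12\theta_{j\bullet}).$$
Since $\{g_\mu,g_\nu\}\equiv\theta_{\mu\nu}$ modulo $\mathbb Z$, the formula $fU_\mu=w(g_\mu)f$ defines a right $\mathcal A_\theta$-module $E_\vartheta$. With $\eta$ taken modulo $\mathbb Z^{n-2}$, the $h_\mu$ generate the dual lattice.

By [14], $E_\vartheta$ is a Morita equivalence between $\mathcal A_\theta$ and the smooth torus $\mathcal B_\vartheta=\mathrm{End}\,E_\vartheta$ generated by $V_\mu=w(h_\mu)$. It is finite projective of dimension $\vartheta$ over $\mathcal A_\theta$, and of dimension $1/\vartheta$ over $\mathcal B_\vartheta$. The traces of its two hermitian structures are positive multiples of the $L^2$ product. The parameters $\theta'_{\mu\nu}=-\{h_\mu,h_\nu\}$ of $\mathcal B_\vartheta$ are
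$$\theta'_{12}=-\frac1\vartheta,\quad\theta'_{1j}=\frac{\theta_{1j}}\vartheta,\quad\theta'_{2j}=\frac{\theta_{2j}}\vartheta,\quad\theta'_{34}=\theta_{34}-\frac{\theta_{13}\theta_{24}-\theta_{14}\theta_{23}}\vartheta.\tag2$$

The operators $\nabla_1=2\pi i\,r/\vartheta$, $\nabla_2=d/dr$ and $\nabla_j=2\pi i\,q_j$ satisfy
$$[\nabla,w(g)]=2\pi i\,\ell(g)\,w(g),\qquad\ell(g)=\frac x\vartheta dx^1+y\,dx^2+\sum_jp_j\,dx^j.\tag3$$
As $\ell(g_\mu)=dx^\mu$, they form a connection, and
$$R=-\frac{2\pi i}\vartheta\,\sigma,\qquad\mathrm{ch}(E_\vartheta)=\vartheta-\sigma.\tag4$$

### 2.3 The Dirac operator and the Hilbert space

Let $\gamma^\mu$ be hermitian Dirac matrices on $\mathbb S=\mathbb C^{2^{[n/2]}}$ with $i\gamma^1\cdots i\gamma^n=\gamma$. Let $\mathrm{tr}$ be the normalized trace on $\mathbb S$. Let $J_0$ be the antiunitary of square $-1$ commuting with the $i\gamma^\mu$. To a module with connection we attach the *block*
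$$\mathcal H_X=L^2(X)\otimes\mathbb S,\qquad D_X=i\gamma^\mu\nabla_\mu.$$

The conjugate space $\overline X$ carries the exchanged actions and the operators $\overline\nabla_\mu\bar\xi=\overline{\nabla_\mu\xi}$. It gives a block $(\mathcal H_{\overline X},D_{\overline X})$ in the same way. The map $J(\xi\otimes s)=\bar\xi\otimes J_0s$ exchanges the two blocks, intertwines their Dirac operators and has square $-1$. The first order condition holds on both blocks, since $[\nabla_\mu,T]$ is an endomorphism of $X$ whenever $T$ is.

For $X=\mathcal A_\theta$, identified with $\overline X$ by the involution, this is the *standard geometry* ([1, §4.1], [15, Theorem 9]). We need two of its properties.

First, its intersection form $Q_0$ is unimodular. Indeed, the tori $\mathcal A_{t\theta}$, $0\le t\le1$, act on one Hilbert space with one Dirac operator, and their K-groups are identified along this path [16]. So $Q_0$ is the intersection form of the ordinary torus.

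Second, it is oriented by the Hochschild cycle
$$c_0=\frac1{(2\pi i)^nn!}\sum_{\varsigma\in S_n}\mathrm{sgn}(\varsigma)\,(U_{\varsigma1}\cdots U_{\varsigma n})^{-1}\otimes U_{\varsigma1}\otimes\dots\otimes U_{\varsigma n}.$$
More generally, let $L$ be a linear map on the span of the $dx^\mu$. Antisymmetrizing the Dirac matrices shows that, on any block,
$$[\nabla,U_\mu]=2\pi i\,(L\,dx^\mu)\,U_\mu\ \text{ for all }\mu\quad\Longrightarrow\quad\pi_D(c_0)=(\det L)\,\gamma.\tag5$$

**Proposition 2.2.** *Let $X=E_\vartheta$. The triples $(\mathcal B_\vartheta,\mathcal H_X,D_X)$ and $(\mathcal A_\theta,\mathcal H_{\overline X},D_{\overline X})$ are regular, closed and of dimension $n$. Their smooth vectors are $X\otimes\mathbb S$ and $\overline X\otimes\mathbb S$. For $\Gamma\in\mathrm{End}\,\mathbb S$, their integrals and periods are respectively*
$$\oint b\,\Gamma=\mathrm{Tr}_X(b)\,\mathrm{tr}\,\Gamma,\quad\nu_X=\langle\mathrm{ch}_\nabla\rangle,\qquad\text{and}\qquad\oint a\,\Gamma=\vartheta\,\tau(a)\,\mathrm{tr}\,\Gamma,\quad\nu_{\overline X}=\vartheta\,\nu_0.$$

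*Proof.* We have $D_X^2=\Delta+\frac{2\pi i}\vartheta\gamma^1\gamma^2$, where $\Delta=-\sum\nabla_\mu^2$ is the sum of a harmonic oscillator and $4\pi^2|q|^2$. This identifies the smooth vectors. Furthermore
$$\mathrm{Tr}\,e^{-t\Delta}=\frac1{2\sinh(2\pi t/\vartheta)}\sum_qe^{-4\pi^2t|q|^2}\sim\frac\vartheta{(4\pi t)^{n/2}}\qquad(t\to0),$$
so the dimension is $n$ and $\oint\Gamma=\vartheta\,\mathrm{tr}\,\Gamma$.

Let $\mathcal W$ be the algebra generated by the two actions, all the $w(g)$, and $\mathrm{End}\,\mathbb S$. It is stable under $[\nabla_\mu,\cdot]$. The $j$-fold commutator of $D_X^2$ with an element of $\mathcal W$ is thus a polynomial of degree at most $j$ in the $\nabla_\mu$, with coefficients in $\mathcal W$. Its product with $(1+\Delta)^{-j/2}$ is bounded, which is the usual criterion for regularity [5, Appendix B].

In particular $\oint$ is a trace on $\mathcal W$. If $\ell(g)\ne0$, conjugation by a suitable $w(g')$ multiplies $w(g)$ by a phase different from $1$. Hence $\oint w(g)\Gamma=0$. By (3), $\mathrm{Tr}_X$ also vanishes on the nonconstant monomials in the $V_\mu$. The formulas for the integrals follow.

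Finally $\mathrm{tr}(\gamma\,i\gamma^{\mu_1}\cdots i\gamma^{\mu_n})=\epsilon^{\mu_1\dots\mu_n}$. So $\phi(b_0\,db_1\cdots db_n)$ is the top coefficient of $\mathrm{Tr}_X(b_0[\nabla,b_1]\cdots[\nabla,b_n])$, which gives $\nu_X$. Since $R$ is scalar, $[\nabla,[\nabla,b]]=0$. The product $[\nabla,b_1]\cdots[\nabla,b_n]$ is then a graded commutator with $\nabla$ and has trace zero, which is closedness. The same argument applies to $\overline X$, where $[\overline\nabla,a]=\partial a$. $\square$

The intersection forms of the blocks are also easy to find. Write a module with connection as $X=p\mathcal A_\theta^N$. Up to a bounded operator, $D_X$ is the compression by $p$ of $N$ copies of the standard Dirac operator. The same holds for $D_{\overline X}$, with $p$ acting on the right. Therefore
$$Q_X(z,z')=Q_0(X_*z,z'),\qquad Q_{\overline X}(z,z')=Q_0(z,X_*z').\tag6$$

## 3. A geometry with dense periods

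In this section $\mathcal A=\mathcal A_\theta$, where for $n=4$
$$\theta=\begin{pmatrix}0&\sqrt2&-\sqrt6&\sqrt{10}\\-\sqrt2&0&\sqrt3&\sqrt5\\\sqrt6&-\sqrt3&0&-\sqrt{15}\\-\sqrt{10}&-\sqrt5&\sqrt{15}&0\end{pmatrix}.$$
For $n=3$ we delete the last row and column, and every later reference to the index $4$.

The only $p\in\mathbb Z^n$ with $\theta p\in\mathbb Z^n$ is $0$, so the C\*-completion of $\mathcal A$ is simple [17]. A nonzero ideal of $\mathcal A$ is then dense and contains an invertible element. Thus $\mathcal A$ is a simple ring.

**Theorem 3.1.** *For $n=3$ and $n=4$, the simple torus $\mathcal A$ carries an irreducible closed geometry of dimension $n$ with*
$$\Lambda=2\mathbb Z+2\sqrt2\,\mathbb Z.$$
*Its direct sum with the standard geometry is a unimodular closed geometry over $\mathcal A$, with $\Lambda=3\mathbb Z+2(\sqrt2-1)\mathbb Z$.*

The proof occupies the three subsections below.

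### 3.1 The spectral triple

A quadratic irrationality among the parameters allows a torus to act on one of its own Heisenberg modules. In dimension two this is the phenomenon studied by Kodaka [18] and, as real multiplication, by Manin [19].

Let $W=E_{\sqrt2}$. Formula (2) gives
$$(\theta'_{12},\theta'_{13},\theta'_{14},\theta'_{23},\theta'_{24},\theta'_{34})=\big(-\tfrac{\sqrt2}2,\,-\sqrt3,\,\sqrt5,\,\tfrac{\sqrt6}2,\,\tfrac{\sqrt{10}}2,\,\sqrt{15}\big).$$
Hence
$$\rho(U_1)=V_2^2,\qquad\rho(U_2)=V_1,\qquad\rho(U_3)=V_3^{-1},\qquad\rho(U_4)=V_4$$
defines an embedding $\rho:\mathcal A\to\mathcal B_{\sqrt2}$. It makes $W$ an $\mathcal A$-bimodule. The unitary $V_2$ normalizes $\rho(\mathcal A)$, and
$$\mathcal B_{\sqrt2}=\rho(\mathcal A)\oplus\rho(\mathcal A)V_2.\tag7$$

By (3), $[\nabla,\rho(U_\mu)]=2\pi i(L\,dx^\mu)\rho(U_\mu)$, where, with $\zeta_\pm=dx^1/\sqrt2\pm dx^2$,
$$L\,dx^1=\sqrt2\,dx^2,\quad L\,dx^2=\frac{dx^1}{\sqrt2},\quad L\,dx^3=-dx^3-\sqrt3\,\zeta_+,\quad L\,dx^4=dx^4+\sqrt5\,\zeta_-.$$
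Note that $L\zeta_\pm=\pm\zeta_\pm$. Extending $L$ multiplicatively to forms, we obtain
$$\det L=1,\qquad L^2=1,\qquad L\sigma=-\sigma.\tag8$$
The first relation will give orientability, and the last one will produce the dense periods.

Let $G=W_*$. By Lemma 2.1 and (4),
$$\mathrm{ch}(Gz)=(\sqrt2-\sigma)\,L\,\mathrm{ch}(z).\tag9$$

Now consider the bimodule $M=\mathcal A\oplus W$, and put $\lambda=1+\sqrt2$. As a right module, $M$ has Chern character $\lambda-\sigma$. By the theorems of Elliott and Rieffel it is isomorphic to $E_\lambda$. By polar decomposition we may choose the isomorphism isometric.

We equip $M$ with the constant curvature connection of $E_\lambda$. This connection does not preserve the two summands. Our triple is
$$\mathcal H=\mathcal H_M\oplus\mathcal H_{\overline M},\qquad D=D_M\oplus D_{\overline M},$$
with $J$ exchanging the two blocks. On $\mathcal H_M$, the algebra acts through its embedding in $\mathcal B_\lambda=\mathrm{End}\,M$.

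### 3.2 Computation of the periods

For $z\in K_n(\mathcal A)$, put
$$m=\nu_0(z),\qquad l=\nu_0(Gz),\qquad s=\langle\sigma\,\mathrm{ch}\,z\rangle.$$
By (8), $\langle L\alpha\rangle=\langle\alpha\rangle$ and $\langle\sigma L\alpha\rangle=-\langle\sigma\alpha\rangle$. So (9) gives $l=\sqrt2\,m+s$.

The numbers $m$ and $l$ are integers, and $m$ takes every integer value. There is also a class $z_0$ with $m=0$ and $s=\pm1$. For $n=3$ it is the class of $U_3$. For $n=4$ it is that of a Powers–Rieffel projection in the subalgebra generated by $U_3$ and $U_4$ [1, §4.2.1]. Thus $(m,l)$ ranges over all of $\mathbb Z^2$.

Proposition 2.2 gives $\nu_{\overline M}(z)=\lambda m$. For the other block, we apply Lemma 2.1 to $M$, with $M_*=1+G$:
$$\begin{aligned}\nu_M(z)&=\Big\langle\Big(1+\frac\sigma\lambda\Big)\big(\mathrm{ch}\,z+(\sqrt2-\sigma)L\,\mathrm{ch}\,z\big)\Big\rangle\\&=m+l+\frac{1-\sqrt2}\lambda\,s\\&=m+l-(3-2\sqrt2)(l-\sqrt2\,m)\;=\;(\sqrt2-1)(3m+2l).\end{aligned}$$
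Adding the two contributions, we obtain
$$\nu(z)=2m+2(\sqrt2-1)(2m+l).\tag{10}$$
Hence $\Lambda=2\mathbb Z+2\sqrt2\,\mathbb Z$. A copy of the standard geometry adds $m$ to (10), which gives the second group of the theorem.

**Example.** For $n=3$, the generator $U_3$ has $m=0$ and $l=-1$. Its winding number is $2-2\sqrt2$.

### 3.3 Verification of the axioms

Dimension, regularity, reality, first order and closedness follow from §2.3, since they pass to subalgebras.

**Finiteness.** The smooth vectors are $(\mathcal A\oplus W\oplus\overline{E_\lambda})\otimes\mathbb S$, and $\oint$ restricts to $2\lambda\tau$ on $\mathcal A$. Only $W$ needs comment. It is finite projective over $\mathcal B_{\sqrt2}$. By (7), this algebra is free over $\mathcal A$, with basis $1,V_2$ orthonormal for the trace-preserving conditional expectation. Composing the hermitian structure of $W$ with this expectation, and rescaling, gives the required structure. We also see that $W$ has left dimension $2/\sqrt2=\sqrt2$.

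**Orientability.** Let $\mathcal C=(\mathcal B_\lambda\oplus\mathcal A)\otimes\mathrm{End}\,\mathbb S$, acting diagonally on the two blocks. This algebra contains $\mathcal A$, $[D,\mathcal A]$ and $\gamma$. By Proposition 2.2, $\oint$ is a faithful trace on it.

**Lemma 3.2.** *The $\mathcal A$-bimodule $\mathcal C$ is semisimple in the algebraic sense.*

*Proof.* As $\mathcal A$ is simple, it is enough to treat $\mathcal B_\lambda$. We use Clifford's argument. Let $e_1,e_2\in\mathcal B_\lambda$ be the projections of $M$ on $\mathcal A$ and $W$. The ring $\mathcal B_\lambda$ is simple, being a corner of a matrix ring over $\mathcal A$. So $Y=e_i\mathcal B_\lambda e_j$ is a simple bimodule over the two corresponding corners. Each of these corners is $\mathcal A$ or $\mathcal B_{\sqrt2}$.

By (7), $Y$ is finitely generated as an $\mathcal A$-bimodule, so it has a maximal proper sub-bimodule $N$. Multiply $N$ by $1$ or $V_2$ on each side on which $\mathcal B_{\sqrt2}$ acts. We obtain at most four maximal sub-bimodules. Their intersection is stable under both corners, hence is zero. Thus $Y$ embeds in a finite sum of simple $\mathcal A$-bimodules. $\square$

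Let $D_0$ be obtained from $D$ by using on $M$ the direct sum of the connections of $\mathcal A$ and $W$, and leaving $D_{\overline M}$ unchanged. By (5) and (8), $\pi_{D_0}(c_0)=\gamma$.

Since $D-D_0\in\mathcal C$, the derivations $[D,\cdot]$ and $[D_0,\cdot]$ define the same class in $H^1(\mathcal A,\mathcal C)$. Their $n$-th cup powers therefore have the same cap product with $c_0$ in $H_0(\mathcal A,\mathcal C)=\mathcal C/[\mathcal A,\mathcal C]$. This means
$$\pi_D(c_0)-\gamma\in[\mathcal A,\mathcal C].\tag{11}$$

The space $\mathcal F=\pi_D(\mathcal A^{\otimes(n+1)})$ is a sub-bimodule of $\mathcal C$. By Lemma 3.2 there is a bimodule projection $\Pi:\mathcal C\to\mathcal F$. Applying it to (11) gives
$$\pi_D(c_0)-\Pi\gamma\in[\mathcal A,\mathcal F].$$
Consequently $T=\gamma-\Pi\gamma$ belongs to $[\mathcal A,\mathcal C]$. On the other hand $T$ commutes with $\mathcal A$, and so does $T^*$. The trace property then gives $\oint T^*T=0$, so $T=0$.

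We have shown that $\gamma-\pi_D(c_0)\in[\mathcal A,\mathcal F]$. Since $\pi_D(b(c\otimes a))=(-1)^n[\pi_D(c),a]$ for every $n$-chain $c$, this difference equals $\pi_D(bc')$ for some chain $c'$. The cycle $c_0+bc'$ orients the triple. It also orients the standard geometry, where commutators with $\mathcal A$ are given by the same formula as on $\overline M$.

**Poincaré duality.** Bounded perturbations do not change $Q$, so we may use the direct sum connections on $M$ and $\overline M$. The two copies of $\mathcal A$ each contribute $Q_0(z,z')$. By (6), $W$ contributes $Q_0(Gz,z')$.

On $\overline W$, commutation with $\overline\nabla$ induces $\partial$ on the left action and $L\partial$ on the right action. Since $L^2=1$, the operator $L\overline\nabla$ is a connection for the right action. Since $\det L>0$, a path from $1$ to $L$ in $GL_n(\mathbb R)$ deforms $D_{\overline W}$ into the Dirac operator of this connection. The operators along the path have a common domain and compact resolvent, so the index is unchanged. Thus $\overline W$ contributes $Q_0(\overline W_*z,z')$.

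The connection $L\overline\nabla$ induces $L\partial$ on the left action. Its curvature is $L(2\pi i\sigma/\sqrt2)=-2\pi i\sigma/\sqrt2$, and $\overline W$ has right dimension $\sqrt2$. By Lemma 2.1, $\overline W_*$ also satisfies (9). Since $\mathrm{ch}$ is injective, $\overline W_*=G$. Therefore
$$Q(z,z')=Q_0\big((2+2G)z,z'\big).$$

From (8) and (9) we get $\mathrm{ch}(G^2z)=(\sqrt2-\sigma)(\sqrt2+\sigma)\,\mathrm{ch}\,z$, that is, $G^2=2$. So $(1+G)(G-1)=1$, and $Q$ is nondegenerate. After adding the standard geometry, $2+2G$ becomes $3+2G$. Its inverse is $3-2G$, so the form is then unimodular.

**Irreducibility.** Consider a bounded operator on $\mathcal H_M$ commuting with $D$ and the right action. It commutes with $(U_\mu^\circ)^{-1}[D,U_\mu^\circ]=-2\pi\gamma^\mu$, hence with $\gamma^\mu D+D\gamma^\mu=2i\nabla_\mu$. Commuting with $r$, $d/dr$ and the $q_j$, it is a function of $q$. Commuting with the $w(g_j)$, it is constant. By conjugation, $\mathcal H_{\overline M}$ is irreducible under $D$ and the left action.

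The two blocks are inequivalent, because $\nu_M(z_0)\ne0=\nu_{\overline M}(z_0)$. A projection commuting with $\mathcal A$, $D$ and $J$ commutes with both actions, so it is a sum of blocks. Since $J$ exchanges the blocks, it is $0$ or $1$. This completes the proof of Theorem 3.1. $\square$

**Corollary 3.3.** *For these geometries in dimension three, $\exp(\frac{ik}{4\pi}S)$ is gauge invariant for all matrix sizes only if $k=0$. In dimension four, the topological lower bound of the Yang–Mills action takes arbitrarily small positive values.*

*Proof.* The group $\Lambda$ is dense. In dimension four each of its elements is $\nu(e)$ for some projection $e$, since every class has the form $[e]-N[1]$ and $\nu(1)=0$. $\square$

## 4. Classification of the groups of periods

At integer level only the image of $\Lambda$ in $\mathbb R/\mathbb Z$ matters. If the algebra is allowed to be a direct sum, the possible images can be determined completely.

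**Theorem 4.1.** *Let $n=3$ or $4$, and let $\Lambda$ be a subgroup of $\mathbb R$.*

1. *Suppose that $\Lambda$ contains $\mathbb Z$. It is the group of periods of a unimodular closed geometry of dimension $n$ if and only if it is finitely generated.*
2. *In general, $\Lambda$ is the group of periods of a closed regular triple of dimension $n$ if and only if it is countable. The triple can be chosen to satisfy reality and first order.*

*Proof.* **Necessity.** The group $K_*(\mathcal A)$ is countable by separability, so $\Lambda$ is countable. In the unimodular case, $K=K_*(\mathcal A)/\text{torsion}$ is isomorphic to $\mathrm{Hom}(K,\mathbb Z)$. It is thus a countable subgroup of $\mathbb Z^{\mathbb N}$, hence free [20]. Its dual is countable, so its rank is finite. Therefore $\Lambda$ is finitely generated, whether or not it contains $\mathbb Z$.

**Construction for 1.** Fix $\vartheta>0$. Let $\mathcal T$ be the torus with $\theta_{12}=-\theta_{21}=\vartheta$ and all other parameters zero, and let $E=E_\vartheta$. We arrange the blocks according to a multiplicity matrix, as in the classification of finite triples [1, Chapter 2]:
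$$\mathcal A=\mathcal A_1\oplus\mathcal A_2\oplus\mathcal A_3=\mathcal T\oplus\mathcal T\oplus\mathcal B_\vartheta,\qquad\mu=\begin{pmatrix}1&0&1\\0&0&-1\\1&-1&0\end{pmatrix}.$$

To each nonzero entry $\mu_{ij}$ corresponds a block on which $\mathcal A_i$ acts on the left and $\mathcal A_j$ on the right:
$$\mathcal H_{11}=\mathcal H_{\mathcal T},\qquad\mathcal H_{31}=\mathcal H_{32}=\mathcal H_E,\qquad\mathcal H_{13}=\mathcal H_{23}=\mathcal H_{\overline E}.$$
When $\mu_{ij}=-1$ we take the *opposite* block. This means that we change the sign of $D$ if $n=3$, and that of $\gamma$ if $n=4$. The effect is to change the signs of $\phi$ and of the intersection form. The operator $J$ exchanges $\mathcal H_{ij}$ and $\mathcal H_{ji}$.

Dimension, regularity, reality, first order, finiteness and closedness hold block by block, by Section 2.

For orientability, let $c_i$ be the cycle $c_0$ of the torus $\mathcal A_i$, multiplied by $\vartheta^2$ when $i=3$. The forms $\ell(h_\mu)$ have determinant $\vartheta^{-2}$. So (5) gives $\pi_D(c_i)=\mu_{ij}\gamma$ on $\mathcal H_{ij}$. Let $1_j^\circ$ be the unit of $\mathcal A_j$, placed in the coefficient algebra $\mathcal A^{op}$. The cycle $\sum_{i,j}\mu_{ij}\,1_j^\circ c_i$ represents $\gamma$.

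For Poincaré duality, identify $K_*(\mathcal B_\vartheta)$ with $K_*(\mathcal T)$ through the isomorphism $E_*$. By (6), the intersection form is $\mu\otimes Q_0$. It is unimodular because $\det\mu=-1$.

The contributions of $\mathcal H_{31}$ and $\mathcal H_{32}$ to $\nu$ cancel. Proposition 2.2 leaves
$$\nu(z_1,z_2,z_3)=(1+\vartheta)\,\nu_0(z_1)-\vartheta\,\nu_0(z_2).$$
The group of periods is thus $\mathbb Z+\vartheta\mathbb Z$. Finite direct sums of these geometries give every finitely generated group containing $\mathbb Z$.

**Construction for 2.** Omit the block $\mathcal H_{11}$, so that the group of periods becomes $\vartheta\mathbb Z$. Replace $\nabla_n$ by $\nabla_n+i\pi$ on $E$, and make the conjugate change on $\overline E$. The proof of Proposition 2.2 is unaffected, and now $|D|\ge\pi$.

Let $\vartheta_1,\vartheta_2,\dots$ be an infinite sequence of positive numbers generating $\Lambda\neq0$. Let $(\mathcal A^{(j)},\mathcal H^{(j)},D^{(j)})$ be the corresponding triples. Multiplying a Dirac operator by a positive constant does not change $\phi$. As $D^{(j)}$ is invertible, we can rescale it so that, for every $t>0$, it has at most $2^{-j}t^n$ eigenvalues in $[-t,t]$. Then $D=\bigoplus_jD^{(j)}$ has dimension $n$.

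Let $\mathcal A$ be the algebraic direct sum of the $\mathcal A^{(j)}$ with a unit adjoined. Each element commutes with $D$ outside finitely many summands, so regularity, reality, first order and closedness persist. The K-theory of $\mathcal A$ is generated by that of the summands and by $[1]$, which contributes no period. The group of periods is therefore $\sum_j\vartheta_j\mathbb Z=\Lambda$.

For $\Lambda=0$, take the sum of the standard block and its opposite. $\square$

## Conclusion

Connes' axioms and the closedness condition do not imply the quantization of the Chern–Simons level or of the instanton number. The standard Dirac operator of the torus of Section 3 has integer periods, while another geometry on the same simple algebra has dense ones.

For unimodular closed geometries of dimension three, the phases $e^{-2\pi i\nu(u)}$ acquired at level one form a finitely generated subgroup of $U(1)$, and every such subgroup occurs. A correction of the action is therefore unavoidable, even under all the axioms. By Theorem 1.1, a linear correction always suffices.

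We have not determined which groups of periods occur over simple algebras, nor which groups not containing $\mathbb Z$ occur under all seven axioms.

## References

[1] T. Krajewski, *Géométrie non commutative et interactions fondamentales*, thesis, Université de Provence (1998), arXiv:math-ph/9903047.

[2] T. Krajewski, *Gauge invariance of the Chern–Simons action in noncommutative geometry*, arXiv:math-ph/9810015.

[3] A. Connes, A. H. Chamseddine, *Inner fluctuations of the spectral action*, J. Geom. Phys. 57 (2006).

[4] O. Pfante, *A Chern–Simons action for noncommutative spaces in general with the example $SU_q(2)$*, J. Noncommut. Geom. 8 (2014), 611–654.

[5] A. Connes, H. Moscovici, *The local index formula in noncommutative geometry*, Geom. Funct. Anal. 5 (1995).

[6] D. Li, *Noncommutative Chern–Simons theory on the quantum 3-sphere $S^3_\theta$*, arXiv:1310.7233.

[7] J. Hong, Y. Wang, *The Chern–Simons action for perturbed Dirac triples*, arXiv:2606.09103.

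[8] A. Connes, *Gravity coupled with matter and the foundation of non-commutative geometry*, Commun. Math. Phys. 182 (1996).

[9] F. Cipriani, D. Guido, S. Scarlatti, *A remark on trace properties of K-cycles*, J. Operator Theory 35 (1996).

[10] A. Connes, *Noncommutative Geometry*, Academic Press (1994).

[11] A. Carey, A. Rennie, F. Sukochev, D. Zanin, *Universal measurability and the Hochschild class of the Chern character*, J. Spectr. Theory 6 (2016), arXiv:1401.1860.

[12] A. Connes, *C\*-algèbres et géométrie différentielle*, C. R. Acad. Sci. Paris 290 (1980).

[13] G. A. Elliott, *On the K-theory of the C\*-algebra generated by a projective representation of a torsion-free discrete abelian group*, in Operator Algebras and Group Representations I, Pitman (1984).

[14] M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988).

[15] A. Connes, M. Dubois-Violette, *Noncommutative finite-dimensional manifolds I*, Commun. Math. Phys. 230 (2002).

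[16] S. Echterhoff, W. Lück, N. C. Phillips, S. Walters, *The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\mathbb Z)$*, J. reine angew. Math. 639 (2010).

[17] J. Slawny, *On factor representations and the C\*-algebra of canonical commutation relations*, Commun. Math. Phys. 24 (1972).

[18] K. Kodaka, *A note on endomorphisms of irrational rotation C\*-algebras*, Proc. Amer. Math. Soc. 122 (1994).

[19] Yu. I. Manin, *Real multiplication and noncommutative geometry*, in The Legacy of Niels Henrik Abel, Springer (2004).

[20] E. Specker, *Additive Gruppen von Folgen ganzer Zahlen*, Portugal. Math. 9 (1950).
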